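# Can the bounding number survive without mad families?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show, with no large cardinal assumption, that ZF+DC is consistent with the absence of mad families together with the existence of ℵ₂ functions that are cofinal in an ultrapower of ω. In particular, the bounding number can exist when the almost disjointness number does not. In contrast, ZF constructs a mad family from any well-orderable set of reals that is dominating, non-meager or non-null.

## Introduction

A *mad family* is an infinite family of infinite subsets of ω, any two of which have finite intersection, such that every infinite set has infinite intersection with one of its members. Mathias [Ma] found a model of ZF+DC without mad families, starting from a Mahlo cardinal. Törnquist [To] reduced the assumption to an inaccessible, and Horowitz and Shelah removed it:

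**Theorem [HwSh1]:** If ZFC is consistent, then so is ZF+DC+"no mad family exists".

It is now known that the Ramsey property for all sets rules out mad families ([ScTo], [HLZ]), while a non-meager filter does not produce one [HwSh2]. We ask which *well-orderable* sets of reals produce one. Say that a cardinal characteristic *exists* in a model of ZF if it has a well-orderable witness there. In Solovay's model every well-orderable set of reals is countable. The amalgamation class of [HwSh1] allows one to dominate any small submodel, so it is not suited to preserving an unbounded family.

With choice, the comparison of 𝔞 with 𝔟 and 𝔡 is a classical topic:

**Theorem [Sh1], [Sh2]:** Each of 𝔟<𝔞 and 𝔡<𝔞 is consistent with ZFC.

Brendle and Raghavan [BrRa] improved the first result to 𝔟<𝔞_closed. In the other direction, 𝔡=ℵ₁ gives a mad family that is a union of ℵ₁ compact sets [RaSh], and even one of size ℵ₁, by Pelayo-Gómez's recent solution of Roitman's problem [PG].

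We show that the first of Shelah's two inequalities has an extreme form, in which there is no mad family at all, and that the second does not.

**Theorem A:** Assume ZFC. Let θ≥ℵ₂ be regular, with |α|^ℵ₀<θ for all α<θ. Some forcing extension has an inner model N of ZF, with the same cardinals up to θ, in which:

1. DC_κ holds for every κ<θ.
2. No mad family exists.
3. There are a nonprincipal ultrafilter U on ω and functions (f_β : β<θ) such that every f∈ω^ω satisfies {k : f(k)<f_β(k)}∈U for some β.
4. Every family of fewer than θ functions is bounded. Hence 𝔟 exists and equals θ.

Starting from CH, it follows that ZF+DC_{ℵ₁}+"𝔟=ℵ₂"+"no mad family exists" is equiconsistent with ZFC.

**Theorem B (ZF):** If some well-orderable set of reals is dominating, non-meager or non-null, then a mad family exists.

Thus a well-ordered family that dominates modulo the cofinite filter always yields a mad family, whatever its length, while one that dominates modulo an ultrafilter need not. Since ultrafilters are non-meager, Theorem A contains both consistency results from [HwSh1] and [HwSh2] quoted above.

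The forcing for Theorem A is filtered by θ complete subalgebras. Preserving unboundedness by extending ultrafilters along such a filtration is an idea of Blass and Shelah [BlSh], and ultrapowers in which Cohen reals are cofinal go back to Canjar [Ca]. The comparison of two mutually generic copies of a member of a mad family comes from [HwSh1] and [HwSh2]. The new ingredient is a fixed rule for extending ultrafilters from one level to the next. The rule survives amalgamation, and it decides each set from countably much information.

The result falls short in one respect. The proof needs θ≥ℵ₂, so it does not decide whether the absence of mad families implies that there is a dominating real over L.

## The proof

**Conventions.** Homomorphisms of Boolean algebras preserve finite operations only. A *retraction* onto 𝔸 is a homomorphism into 𝔸 that is the identity on 𝔸. We write 𝔸⋖𝔹 when 𝔸 is a complete subalgebra of 𝔹. A 𝔹-name for a subset of ω is identified with the sequence Y∈𝔹^ω given by Y(k)=⟦k∈Y⟧.

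We use Sikorski's theorems ([Ko], §5) in two forms.

(S1) A map on a set of generators extends to a homomorphism, provided that each vanishing finite meet of generators and their complements is sent to 0.

(S2) Let 𝔹 be complete, and let φ_i: C_i→R and ψ_i: C_i→𝔹 (i=1,2) be homomorphisms. Suppose that φ₁(x)∧φ₂(y)=0 implies ψ₁(x)∧ψ₂(y)=0. Then some homomorphism v: R→𝔹 satisfies v∘φ_i=ψ_i for i=1,2.

For 𝔸⋖𝔹¹,𝔹², let 𝔹¹⊗_𝔸𝔹² be the complete algebra for forcing with 𝔸 and then with the product of the two quotients. The meets b₁∧b₂ with b_i∈𝔹^i are dense in it. Such a meet is 0 exactly when some a∈𝔸 *separates* b₁ from b₂, that is, b₁≤a and a∧b₂=0.

Write 𝔸⊴𝔹 if 𝔸⋖𝔹 and 𝔻⊗_𝔸𝔹 is ccc for every ccc 𝔻 with 𝔸⋖𝔻. This holds when the quotient is σ-centered. By associativity of ⊗, the relation ⊴ is transitive, and 𝔸⊴𝔹 implies 𝔻⊴𝔻⊗_𝔸𝔹.

A ⋖-chain is *continuous* if at each limit stage the union of the earlier algebras is dense. The union of a continuous chain of ccc algebras is ccc, by the Solovay–Tennenbaum theorem [Je]. Applying this after ⊗ with 𝔻, we see that each term of a continuous ⊴-chain of ccc algebras is ⊴ the completion of the union.

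**Hypothesis 1:** 1. θ is as in Theorem A.

2. D is the set of δ<θ that are zero, successors, or of cofinality ω.

3. For δ∈D we fix a sequence (δ[n] : n<ω). We let 0[n]=0 and (β+1)[n]=β. For limit δ, the sequence increases to δ.

**Definition 2:** 1. A *system* **k** consists of the following.

a. A ⋖-increasing sequence (𝔹_δ : δ<θ) of complete Boolean algebras of size <θ, called the *levels*. We require that 𝔹_δ=⋃_{β<δ}𝔹_β for δ∉D, and that 𝔹=⋃_{δ<θ}𝔹_δ is ccc. Hence 𝔹 is complete.

b. For δ∈D and n<ω, a retraction h^δ_n: 𝔹_δ→𝔹_{δ[n]}.

c. For δ∈D, a homomorphism v^δ from Π_δ=∏_n𝔹_{δ[n]} to 𝔹_δ. It vanishes on sequences of finite support, and

$$v^\delta\big((h^\delta_n(b))_{n<\omega}\big)=b\qquad\text{for all } b\in\mathbb B_\delta .$$

2. **k**≤**k**′ means that 𝔹_δ⋖𝔹′_δ for all δ, that 𝔹⊴𝔹′, and that the maps of **k**′ extend those of **k**.

We omit the superscript δ when it is clear. Clause (c) gives, for b∈𝔹_δ and s∈Π_δ,

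$$b\wedge v(s)=v\big((h_n(b)\wedge s_n)_n\big).\tag{1}$$

All our systems will come from the next claim.

**Claim 3:** Let (𝔸_δ : δ<θ) be an increasing sequence of Boolean algebras of size <θ with ccc union, such that 𝔸_δ=⋃_{β<δ}𝔸_β for δ∉D. For each δ∈D, suppose we are given retractions h_n: 𝔸_δ→𝔸_{δ[n]}, a Boolean algebra C_δ, and homomorphisms φ: C_δ→∏_n𝔸_{δ[n]} and ψ: C_δ→𝔸_δ, such that:

(∗) If b∈𝔸_δ, x∈C_δ and b∧ψ(x)≠0, then h_n(b)∧φ(x)_n≠0 for infinitely many n.

Then there is a system in which each 𝔸_δ is dense in 𝔹_δ, the retractions extend the given ones, and v^δ∘φ=ψ.

**Proof:** We first show by induction on δ that each nonzero b∈𝔸_δ has a reduction to each 𝔸_β with β<δ. This means a nonzero element of 𝔸_β all of whose nonzero extensions in 𝔸_β meet b.

Only δ∈D needs an argument. By (∗) with x=1, there is n with δ[n]≥β and h_n(b)≠0. If 0≠a≤h_n(b) in 𝔸_{δ[n]}, then h_n(a∧b)=a, so a meets b. Therefore any reduction of h_n(b) to 𝔸_β is a reduction of b.

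It follows that the completions 𝔹_δ form a ⋖-chain. By the ccc they have size <θ, and 𝔹_δ=⋃_{β<δ}𝔹_β for δ∉D.

Suppose a∈𝔹_{δ[n]}, b∈𝔸_δ and a∧b=0. Every a′≤a in 𝔸_{δ[n]} satisfies a′∧h_n(b)=0, so a∧h_n(b)=0. By (S2), h_n extends to a retraction of 𝔹_δ onto 𝔹_{δ[n]}.

By density, (∗) now holds for all b∈𝔹_δ. Let R be Π_δ modulo the sequences of finite support. Apply (S2) to the maps b↦(h_n(b))_n and φ into R, and the maps id and ψ into 𝔹_δ. This gives v^δ. □

**Claim 4:** 1. There is a system **k**\* that adds Cohen reals c_β⊆ω for β<θ. Each c_β has a name in level β+1, and for each n, the name h^{β+1}_n∘c_β is a name of a finite ground model set.

2. Let (**k**_i : i<γ) be increasing, where γ<θ is a limit, and suppose the algebras 𝔹^i form a continuous chain. Then the sequence has an upper bound in which ⋃_i𝔹^i_δ is dense in 𝔹_δ for each δ.

3. Suppose **k**≤**k**′, a∈𝔹, b∈𝔹′_δ and a∧b=0. Then some a′∈𝔹_δ satisfies a≤a′ and a′∧b=0.

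4. If **k**₀≤**k**₁,**k**₂, then 𝔹¹⊗_{𝔹⁰}𝔹² is the algebra of a system that extends both **k**₁ and **k**₂.

**Proof:** 1. Let 𝔸_δ be the free algebra on generators c_β(j), for β<δ and j<ω. Let (t_n : n<ω) list each finite subset of ω infinitely often. For δ=β+1, let h_n send c_β(j) to 1 if j∈t_n and to 0 otherwise. For limit δ∈D, let h_n send all generators outside 𝔸_{δ[n]} to 0. Apply Claim 3 with C_δ={0,1}.

2. Apply Claim 3 with 𝔸_δ=⋃_i𝔹^i_δ and C_δ=⋃_iΠ^i_δ. Here φ is the inclusion, and ψ and the retractions are the unions of the given maps. Condition (∗) follows from (1).

3. We use induction on the least ε with a∈𝔹_ε. We may assume ε>δ, so ε∈D. Choose n₀ with ε[n]≥δ for all n≥n₀. For these n we have h_n(a)∧b=h′_n(a∧b)=0. By induction, h_n(a)≤a_n for some a_n∈𝔹_δ disjoint from b.

It suffices to show that a≤⋁_{n≥n₀}h_n(a), since then a′=⋁_{n≥n₀}a_n works. Otherwise some nonzero d≤a in 𝔹_ε is disjoint from all these h_n(a). By Definition 2(1)(c), h_n(d)≠0 for some n≥n₀. But h_n(d∧h_n(d))=h_n(d), so d meets h_n(d)≤h_n(a), a contradiction.

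4. The amalgam is ccc, and both 𝔹¹ and 𝔹² are ⊴ it. Let 𝔸_δ be the subalgebra generated by 𝔹¹_δ∪𝔹²_δ.

By (3), disjoint elements b₁∈𝔹¹_δ and b₂∈𝔹²_δ are separated by some a∈𝔹⁰_δ. Then h⁰_n(a) separates h¹_n(b₁) from h²_n(b₂). By (S1), h¹_n∪h²_n extends to a retraction h_n: 𝔸_δ→𝔸_{δ[n]}.

Let C_δ be the free product of Π¹_δ and Π²_δ. Let φ be induced by the inclusions, and ψ by v¹ and v². It suffices to check (∗) for b=b₁∧b₂ and x=s¹∧s². Put w^i_n=h^i_n(b_i)∧s^i_n, and suppose that w¹_n∧w²_n=0 for almost all n. For these n choose a_n∈𝔹⁰_{δ[n]} separating w¹_n from w²_n, and let a_n=0 for the others. Then v⁰((a_n)_n) separates v¹(w¹) from v²(w²). By (1), this says that b∧ψ(x)=0. □

An *ultrafilter on* a complete algebra 𝔸 will mean a homomorphism r: 𝔸^ω→𝔸 that sends each constant sequence to its value and vanishes on sequences of finite support. Through r(Y)=⟦Y∈r⟧, these correspond exactly to the 𝔸-names for nonprincipal ultrafilters on ω. Note that in any system, v⁰ (the map v^δ for δ=0) is an ultrafilter on 𝔹₀.

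**Definition/Claim 5:** Let **k** be a system and r an ultrafilter on 𝔹_δ. Define r_ε on 𝔹_ε for δ≤ε<θ as follows. Let r_δ=r. For ε>δ outside D, take the union of the earlier maps. For ε>δ in D, let

$$r_\varepsilon(Y)=v^\varepsilon\Big(\big(r_{\varepsilon[n]}(h^\varepsilon_n\circ Y)\big)_n\Big),\tag{2}$$

where the finitely many entries with ε[n]<δ are taken to be 0. Let r⁺=⋃_εr_ε. Then:

1. The r_ε form an increasing sequence of ultrafilters, so r⁺ is an ultrafilter on 𝔹.
2. If **k**≤**k**′ and r′ is an ultrafilter on 𝔹′_δ extending r, then (r′)⁺ extends r⁺.
3. For each Y∈𝔹^ω there is a countable set 𝒴⊆(𝔹_δ)^ω such that r⁺(Y) depends only on r↾𝒴.

**Proof:** We use induction on ε. For ε∉D, each member of (𝔹_ε)^ω lies in an earlier level, so there is nothing to check. Let ε∈D.

Formula (2) defines a homomorphism that vanishes on sequences of finite support. If Y is constantly b, the entries in (2) are eventually h_n(b), so r_ε(Y)=b. If Y∈(𝔹_β)^ω with δ≤β<ε, the entries are eventually r_β(Y)=h_n(r_β(Y)), so r_ε(Y)=r_β(Y). This proves (1).

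Clause (2) is immediate from the formula. For (3), take the union of the countable sets attached to the names h_n∘Y. □

**Claim 6:** Let r be an ultrafilter on a level 𝔹_δ of **k**. There is **k**′≥**k** with a name m for an infinite set that is almost contained in every member of r⁺.

**Proof:** Let ℂ be the Cohen algebra, viewed as adding a sequence (σ_n : n<ω) of finite subsets of ω by finite conditions. Apply Claim 3 to the algebras generated by 𝔹_ε∪ℂ inside the product forcing. Use the retractions p∧e↦h_n(p)∧e for e∈ℂ, with C_ε=Π_ε and ψ=v^ε. Condition (∗) follows from (1). We obtain **k**₁≥**k** with levels 𝔹¹_ε=𝔹_ε⊗ℂ and maps h¹_n, v¹.

Extend r to an ultrafilter on 𝔹¹_δ, and let u be its extension to 𝔹¹ given by Claim 5. Then u extends r⁺. Let 𝔹′ be 𝔹¹ followed by Mathias forcing relative to u, and let m be the generic set. Then 𝔹⊴𝔹′. It remains to make 𝔹′ into a system extending **k**.

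For ε≤δ let 𝔸_ε=𝔹¹_ε. For ε>δ let 𝔸_ε be the subalgebra of 𝔹′ generated by:

- the algebra 𝔹¹_ε,
- the values ⟦j∈m⟧ for j<ω,
- the values ⟦m∖k⊆C⟧ for k<ω and C∈(𝔹¹_ε)^ω with u(C)=1.

Here m∖k is the part of m from k on. For any E∈(𝔹¹_ε)^ω we have

$$[\![m\setminus k\subseteq E]\!]=u(E)\wedge[\![m\setminus k\subseteq E']\!],\qquad\text{where } E'(j)=E(j)\vee\neg u(E).\tag{3}$$

As u(E′)=1, this value belongs to 𝔸_ε.

Call an element *basic* if it has the form

$$p\wedge[\![m\cap k=t]\!]\wedge[\![m\setminus k\subseteq C]\!],\tag{4}$$

with p≠0, t⊆k and u(C)=1. Basic elements are nonzero and dense in 𝔹′.

**Subclaim 1:** Let ε>δ.

a. The basic elements with p and C from level ε are dense in 𝔸_ε.

b. Let h: 𝔹¹_ε→𝔹¹ be a homomorphism, and let μ be a 𝔹′-name for a subset of ω. There is a homomorphism from 𝔸_ε to 𝔹′ with

$$p\mapsto h(p),\qquad [\![j\in m]\!]\mapsto[\![j\in\mu]\!],\qquad [\![m\setminus k\subseteq C]\!]\mapsto[\![\mu\setminus k\subseteq h\circ C]\!].$$

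**Proof:** Consider a finite meet of generators and complements. Fix a large k, split according to the value t of m∩k, and intersect the sets C that occur positively. This writes the meet as a finite join of elements

$$z=p\wedge[\![m\cap k=t]\!]\wedge[\![m\setminus k\subseteq C]\!]\wedge\bigwedge_{i<l}[\![m\setminus k\not\subseteq E_i]\!].$$

The identities used here remain true after the substitution in (b). For j₀,…,j_{l−1}≥k put

$$q(\bar j)=p\wedge\bigwedge_{i<l}\big(C(j_i)\wedge\neg E_i(j_i)\big).$$

If some q(j̄) is nonzero, then adding the j_i to the stem t gives a basic element of 𝔸_ε below z. If all the q(j̄) vanish, then z=0. This proves (a).

It also shows that z=0 implies that all the q(j̄) vanish. Their h-images then vanish as well. So h(p) forces that (h∘C)∖k⊆h∘E_i for some i<l, and the proposed image of z is 0. Now (b) follows from (S1). □

For ε∈D with ε≤δ, keep all the maps of **k**₁. For ε∈D with ε>δ, define h′_n by Subclaim 1(b), taking h=h¹_n and

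- μ=m if ε[n]>δ,
- μ=σ_n if ε[n]≤δ.

This is a retraction onto 𝔸_{ε[n]} that extends h¹_n. In the first case its range is correct by (3), and in the second because ℂ⊆𝔹¹₀.

**Subclaim 2:** Condition (∗) holds for ε>δ+1, with C_ε=Π¹_ε and ψ=v¹. It holds for ε=δ+1, with C_ε=Π_ε and ψ=v, the map of the original system **k**. In both cases φ is the inclusion.

**Proof:** By density, it suffices to consider s∈C_ε and a basic element b as in (4) with b≤ψ(s). In particular p∧ψ(s)≠0.

Let ε>δ+1. Since u(C)=1, formulas (1) and (2) give

$$0\neq p\wedge v^1(s)\wedge u(C)=v^1\Big(\big(h^1_n(p)\wedge s_n\wedge u(h^1_n\circ C)\big)_n\Big).$$

So the n-th entry is nonzero for infinitely many n with ε[n]>δ. For these n, formula (3) shows that h′_n(b)∧s_n is a basic element, hence nonzero.

Let ε=δ+1. We may assume that p=p₀∧e, where p₀∈𝔹_ε and e is a finite condition of ℂ. By (1), h_n(p₀)∧s_n≠0 for infinitely many n. If such an n lies outside the domain of e, then

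$$h'_n(b)\wedge s_n\ \ge\ h_n(p_0)\wedge s_n\wedge e\wedge[\![\sigma_n=t]\!]\ \neq\ 0.\qquad\square$$

Claim 3 now gives a system on 𝔹′ whose maps extend those of **k**. This proves Claim 6. □

**Definition/Claim 7:** Let K be the set of systems **k**≥**k**\* whose algebra has a subset of θ⁺ as its underlying set. We force with K, larger systems being stronger. Let H⊆K be generic and let 𝔹_H=⋃_{**k**∈H}𝔹^**k**.

1. K adds no sequences of ordinals of length <θ. Every subset of 𝔹_H of size <θ is contained in 𝔹^**k** for some **k**∈H.

2. 𝔹_H is complete and ccc, and 𝔹^**k**⋖𝔹_H for **k**∈H.

Let G⊆𝔹_H be generic over V[H]. For **k**∈K let u^**k**=(v⁰)⁺, and put

$$U=\{Y[G]: \mathbf k\in H,\ Y\in(\mathbb B^{\mathbf k})^\omega,\ u^{\mathbf k}(Y)\in G\}.$$

Let N consist of the sets hereditarily definable in V[H][G] from U, the sequence c̄=(c_β : β<θ), and a sequence of fewer than θ ordinals.

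3. U is a nonprincipal ultrafilter. N is a model of ZF containing U, c̄ and all the reals. It has the same cardinals as V up to θ, and it satisfies DC_κ for κ<θ.

**Proof:** The algebra of a system has size at most θ, so any extension of a member of K can be copied into K. By Claim 4(2), we can build increasing sequences of any length <θ in K, making arbitrary extensions at successor steps and taking direct limits at limit steps. This gives (1), and (2) follows because ℵ₁<θ. In particular, cardinals and cofinalities up to θ are preserved.

Every real has a name in some **k**∈H, and the maps u^**k** cohere by Claim 5(2). So U is an ultrafilter. As usual, N is an inner model of ZF. It is closed under sequences of length <θ in V[H][G], since θ is regular. This gives the rest of (3). □

The pairs (**k**,b) with 0≠b∈𝔹^**k** are dense in the two-step forcing. We use two consequences of the construction.

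*Witnesses.* If (**k**,b) forces that some real has a given property, then there are **k**′≥**k** and a 𝔹^{**k**′}-name that (**k**′,b) forces to have it. This follows from the maximum principle in V[H] and Claim 7(1).

*Symmetry.* Let f be an isomorphism between two members of K that is the identity on **k**\*. It extends to a permutation of θ⁺. This permutation induces an automorphism of the two-step forcing that fixes the names of U and c̄.

**Claim 8:** Clauses (3) and (4) of Theorem A hold in N.

**Proof:** Let f_β(k)=min(c_β∖k). Given f∈ω^ω, choose **k**∈H and β such that f has a name in 𝔹_β. Let Y∈(𝔹_{β+1})^ω be the name of

$$\{k: c_\beta\cap[k,f(k)]=\emptyset\}.$$

Fix n, and let k exceed all elements of the finite set h^{β+1}_n∘c_β. For every l we have

$$[\![f(k)=l]\!]\wedge\bigwedge_{k\le j\le l}\neg c_\beta(j)\ \le\ Y(k),$$

and h_n sends the left side to ⟦f(k)=l⟧. Hence h_n(Y(k))=1. So every h_n∘Y is the name of a cofinite set, and (2) gives u^**k**(Y)=1. Thus f<f_β on a set in U.

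Next, any family of fewer than θ functions has names in a single level 𝔹_δ of some **k**∈H. Identify ω with ω×ω. Let r be an ultrafilter on 𝔹_δ containing the sets {(i,j) : i≥k, j>f(i)}, for all k and all increasing f in the extension by 𝔹_δ. By Claim 6 and density, there is an infinite m almost contained in all these sets. Choose (i_k,j_k)∈m with i_k≥k. Then k↦j_k eventually dominates each such f. □

**Main claim 9:** N contains no mad family.

**Proof:** Suppose otherwise. Then some (**k**₀,b) forces that Ȧ is a mad family, where Ȧ is defined by a fixed formula from U, c̄ and a 𝔹^{**k**₀}-name for a sequence of ordinals.

**Subclaim 1:** There are **k**≥**k**₀, an ultrafilter r on a level 𝔹_δ of **k**, and 𝔹_δ-names (a_i : i<ω₁) such that:

a. (**k**,b) forces that the a_i are pairwise distinct members of Ȧ.

b. For each Y∈𝔹^ω and all sufficiently large i<ω₁, we have r⁺(Y)≤⟦Y∩a_i is infinite⟧.

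**Proof:** After extending **k**₀, choose names (z_n : n<ω) that (**k**₀,b) forces to be distinct members of Ȧ. Changing them outside b, we may assume that 1 forces them to be infinite and pairwise almost disjoint.

Call a set *large* if it has infinite intersection with infinitely many z_n. This notion is absolute. The sets that are not large form a proper ideal, and (**k**₀,b) forces that Ȧ is contained in this ideal.

Choose δ₀ such that b and all the z_n come from level δ₀. By recursion on i<ω₁ we choose:

- an increasing sequence of systems **k**_i, with limits given by Claim 4(2),
- a strictly increasing continuous sequence of ordinals δ_i<θ,
- an increasing sequence of ultrafilters r_i on 𝔹^{**k**_i}_{δ_i}, each forced to consist of large sets.

Once **k**_i and δ_i are given, r_i exists. Indeed, the earlier ultrafilters generate a filter disjoint from the ideal above, and we extend it to an ultrafilter that is still disjoint from the ideal.

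At the successor step, first use Claim 6 to add an infinite set m_i almost contained in all members of r_i. Then extend further, to **k**_{i+1}, to obtain a name a_i such that

$$(\mathbf k_{i+1},b)\Vdash\text{“}a_i\in\dot A\text{ and }a_i\cap m_i\text{ is infinite”}.$$

Let a_i be ω outside b. Choose δ_{i+1} so that m_i and a_i come from that level.

Let **k** be the limit of the **k**_i, and let δ=sup_iδ_i. Here we use θ>ω₁ to get δ<θ. Since δ has cofinality ω₁, Definition 2(1)(a) and the ccc give

$$\mathbb B_\delta=\bigcup_{i<\omega_1}\mathbb B^{\mathbf k_i}_{\delta_i}.$$

So r=⋃_ir_i is an ultrafilter on 𝔹_δ.

If i<j, then b forces that a_i∉r_j, because a_i is not large. Hence b forces that a_i∩m_j is finite, and so a_i≠a_j. This proves (a).

For (b), let ρ_i be an ultrafilter on 𝔹_δ with ρ_i(a_i∩m_i)=1. By the choice of m_i, the ultrafilter ρ_i extends r_i. Given Y, let 𝒴 be the countable set from Claim 5(3). For all large i, the set 𝒴 is contained in the domain of r_i, and therefore ρ_i⁺(Y)=r⁺(Y). Since ρ_i⁺(a_i)=1, we get r⁺(Y)=ρ_i⁺(Y∩a_i). This gives (b). □

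**Subclaim 2:** With **k** and r as above, there are **k**′≥**k** and a name Y∈𝔹^ω in the algebra of **k** such that b≤r⁺(Y) and (**k**′,b) forces Y∈Ȧ.

**Proof:** Use Claim 6 to add an infinite set m almost contained in every member of r⁺. Extend further to **k**′ and find a name a such that (**k**′,b) forces that a∈Ȧ and a∩m is infinite.

Let f be an isomorphism from **k**′ to a copy of it over **k**. Let **k**″∈K be the amalgam of **k**′ and its copy over **k**, given by Claim 4(4). The map f fixes b and the parameter in the definition of Ȧ. By symmetry, (**k**″,b) forces that both a and f(a) belong to Ȧ.

Work in V[G₀], where G₀⊆𝔹 is generic and b∈G₀. For p in the quotient 𝔹′/G₀, let

$$B_p=\{j: \text{some extension of } p \text{ forces } j\in a\}.$$

Then p forces a⊆B_p, so it forces that m∩B_p is infinite. Since B_p∈V[G₀], it follows that B_p∈r⁺[G₀]. Hence B_p∩B_q is infinite for all p and q.

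Over V[G₀], the amalgam is the product of the quotient with its copy. Given a condition (p,f(q)) and any j∈B_p∩B_q, we can extend the condition to force j∈a∩f(a). Thus b forces that a∩f(a) is infinite. As Ȧ is almost disjoint, b forces a=f(a).

Consequently, no two conditions p,q of 𝔹′/G₀ decide a statement "j∈a" in opposite ways, since (p,f(q)) would then force a≠f(a). So a is decided in V[G₀]. Let Y be a 𝔹-name that b forces to equal a. Then (**k**′,b) forces Y∈Ȧ. Also b forces that Y∩m is infinite, so b≤r⁺(Y). □

Take Y and **k**′ from Subclaim 2. By Subclaim 1(b), there are i<j such that b forces both Y∩a_i and Y∩a_j to be infinite. But (**k**′,b) forces that Y, a_i and a_j belong to Ȧ and that a_i≠a_j. This is a contradiction. □

Claims 7 and 8 and Main claim 9 prove Theorem A.

We turn to Theorem B, and work in ZF. For an infinite x⊆ω, let χ_x be its characteristic function. Say that g: ω→2^{<ω} *reads* x if g[x] contains infinitely many initial segments of χ_x.

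**Claim 10 (ZF):** 1. Suppose that (g_α : α<κ) is a sequence such that every infinite x⊆ω is read by some g_α. Then a mad family exists.

2. Such a sequence exists if some well-orderable set of reals is dominating, non-meager or non-null.

**Proof:** 1. We use the familiar coding of almost disjoint sets by branches of 2^{<ω}. If g reads x, put

$$a(g,x)=\{\min(x\cap g^{-1}\{s\}) : s\in g[x]\text{ is an initial segment of }\chi_x\}.$$

This is an infinite subset of x. If g reads two different sets x and y, then a(g,x)∩a(g,y) is finite. Indeed, g maps this intersection injectively into the set of common initial segments of χ_x and χ_y.

Let A₀ be a partition of ω into infinitely many infinite sets, and take unions at limit stages. Let A_{α+1} consist of A_α together with all the sets a(g_α,x), where g_α reads x and x is almost disjoint from every member of A_α. This recursion uses no choice, and each A_α is an almost disjoint family.

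Suppose that an infinite x is almost disjoint from every member of A_κ. Take α such that g_α reads x. Then a(g_α,x) is an infinite subset of x that belongs to A_κ, a contradiction. So A_κ is mad.

2. List 2^{<ω} as (s_j : j<ω).

Given f∈ω^ω, let k₀=0 and k_{j+1}=max(k_j,f(k_j))+1. Let g_f take the value s_j on the interval [k_j,k_{j+1}). If f eventually dominates k↦min(x∖k), then x meets almost all these intervals, so g_f reads x. This handles dominating families.

Given z∈2^{ω×ω}, let g_z(n)=s_j, where j is least with z(n,j)=1. If there is no such j, let g_z(n)=s₀. For an infinite x, the set of z with g_z[x]=2^{<ω} contains a dense G_δ set of measure one. It therefore meets every non-meager set and every non-null set. □

## Open problems

1. Is ZF+DC consistent with the absence of mad families together with an unbounded family of size ℵ₁? Can ω^ω∩L be such a family?

Theorem B shows that in such a model ω^ω∩L would have to be meager, null and non-dominating. The obstacle in our proof is Subclaim 1 of Main claim 9, which needs a level of uncountable cofinality.

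2. Does ZF+DC prove that a well-orderable splitting family yields a mad family?

By Claim 10(1), it is enough to have a well-orderable family of partitions of ω into ω pieces such that each infinite set meets all the pieces of one of them.

3. Is ZF+DC consistent with the absence of mad families together with a nonprincipal ultrafilter that has a well-orderable base?
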